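\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Seq}{\mathcal S}
\newcommand{\K}{\mathbb K}
\newcommand{\Kinf}{K_1^{\infty}}
\newcommand{\ilim}{\varprojlim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Examples}

\begin{document}

\title[Multiplier and Corona Algebras]{Real Rank Zero for Multiplier and
Corona Algebras of Separative $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Brown--Pedersen conjectures, Corona algebra, Exchange ring,
Multiplier algebra, Real rank zero, Separativity}

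\begin{abstract}
We determine exactly when the multiplier algebra, and when the corona
algebra, of a $\sigma$-unital separative $C^*$-algebra of real rank zero
again has real rank zero. Both answers are given by inverse limits of
$K_1$-groups, and they are the corrected forms, for these algebras, of the
second and third Brown--Pedersen conjectures. They follow from a
Weyl--von Neumann theorem for a single self-adjoint multiplier, in which an
index is the only obstruction.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a $\sigma$-unital $C^*$-algebra, with multiplier algebra $\M(A)$
and corona algebra $\Q(A)=\M(A)/A$. Suppose that $A$ has {\em real rank
zero}, which for $C^*$-algebras is the same as the exchange property, and let
$(e_n)$ be an increasing approximate unit of projections. If $T_n$ is the
closed ideal generated by $(1-e_n)A(1-e_n)$, then the algebras $A/T_n$ form a
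surjective inverse system of unital quotients of $A$, and every unital
quotient is a quotient of one of them. We put
\[
\Kinf(A)=\ker\big(K_1(A)\longrightarrow \ilim K_1(A/T_n)\big).
\]

Pedersen and Perera proved in \cite[Theorem 1.4]{pp} that surjective inverse
limits preserve the exchange property, and in \cite[Section 6]{pp} they
identified certain multiplier rings with inverse limits of unital quotients.
For $C^*$-algebras see also \cite{bp2}. In general $\M(A)$ is far larger than
this inverse limit, which is zero when $A$ is stable. We show that for a
{\em separative} algebra the exchange property of $\M(A)$ is nevertheless
decided by comparing $K_1$ with its inverse limit over the unital quotients.

Section 1 contains a lemma on extending almost unitary elements, and in
Section 2 we identify $\Kinf(A)$ with the kernel of
$K_1(A)\to K_1(\M(A))$. In Section 3 we compute the distance from a
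self-adjoint multiplier to the invertible self-adjoint ones. It follows that
a self-adjoint multiplier is diagonal up to a small perturbation from $A$ if
and only if certain indices in the groups $\Kinf(A/I)$ vanish.

The main results are in Sections 4 and 5. For separative $A$ we prove that
$\M(A)$ has real rank zero if and only if
\[
\Kinf(A/I)=0\quad\text{for every closed ideal } I,
\]
and that $\Q(A)$ has real rank zero if and only if
\[
\Kinf(A)\longrightarrow\ilim \Kinf(A/I_m)\quad\text{is surjective}
\]
for every decreasing sequence $(I_m)$ of closed ideals. If $A$ is stable,
$\Kinf$ may be replaced by $K_1$ in both statements. No simplicity,
nuclearity, separability or comparison property is assumed. As an application
we find the von Neumann algebras whose stable multiplier or corona algebra
has real rank zero.

These questions go back to Brown and Pedersen \cite[Remarks 3.22]{bp}. They
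conjectured, first, that $\M(A)$ has real rank zero for every AF-algebra;
second, that the same holds whenever $A$ has real rank zero and $K_1(A)=0$;
and third, that $\Q(A)$ has real rank zero whenever $A$ has. Lin proved the
first conjecture by establishing the second for $\sigma$-unital algebras of
stable rank one, and he proved the third for the simple ones among them
\cite[Theorems 10 and 15]{lin}; see also \cite{lin2}. Zhang treated purely
infinite simple algebras \cite{zhang}. Non-separable counterexamples were
given by Osaka \cite{osaka}, and Thiel \cite{thiel} refuted the second and
third conjectures with a separable nuclear algebra, which is separative. The
problem of finding necessary and sufficient conditions is raised in
\cite{thiel}. Our theorems solve it, in real rank zero, for $\sigma$-unital
separative algebras, and to our knowledge they are new already in stable rank
one. They do not cover non-separative algebras of real rank zero, whose
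existence has very recently been established by An, Gong and Liu \cite{agl}.

\section{Separative Algebras}

Ideals are closed and two-sided, and $\gen{S}$ is the ideal generated by a
set $S$. We write $\widetilde A$ for $A$ with a new unit adjoined, and
$U_0(B)$ for the identity component of the unitary group of a unital algebra
$B$. A unitary $u$ in a corner $dAd$ has a class $[u]=[u+1-d]$ in $K_1(A)$.

A unital $C^*$-algebra has real rank zero if its invertible self-adjoint
elements are dense among all self-adjoint elements or, equivalently, if those
with finite spectrum are dense. A non-unital algebra has real rank zero if
its unitization has. By \cite[Theorem 7.2]{agop} these are the $C^*$-algebras
that are exchange rings. We use the following facts from \cite{bp} without
comment. Real rank zero passes to hereditary subalgebras, quotients and
matrix algebras. An algebra $A$ of real rank zero has an approximate unit of
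projections, which may be taken to be an increasing sequence if $A$ is
$\sigma$-unital, and projections lift from its quotients. In particular
$K_0(A)\to K_0(A/I)$ is onto for every ideal $I$, so that
\begin{equation}\label{inj}
0\longrightarrow K_1(I)\longrightarrow K_1(A)\longrightarrow K_1(A/I)
\end{equation}
is exact. We therefore regard $K_1(I)$ as a subgroup of $K_1(A)$.

Following \cite{agop}, we call $A$ {\em separative} if
$p\oplus p\sim p\oplus q\sim q\oplus q$ implies $p\sim q$ for projections in
matrices over $A$. In real rank zero this says that projections which
generate the same ideal $J$ and have the same class in $K_0(J)$ are
equivalent, see \cite[Lemma 2.1]{agop}. This is called {\em weak
cancellation} in \cite{bp3}. Among algebras of real rank zero, separativity
is preserved by ideals, corners, matrix algebras, quotients, extensions and
inductive limits \cite{agop}. It holds for algebras of stable rank one, for
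extremally rich algebras \cite{bp3}, in particular for von Neumann algebras,
and for algebras over which every non-zero projection is properly infinite.

We need three theorems about a unital algebra $B$ of real rank zero.
\begin{enumerate}
\item[(U1)] Every element of $U_0(B)$ is a norm limit of unitaries with
finite spectrum (Lin \cite{lin}).
\item[(U2)] A unitary in $B$ with trivial class in $K_1(B)$ lies in $U_0(B)$
(Lin \cite[Lemma 2.2]{lin3}).
\item[(U3)] If $B$ is separative, every element of $K_1(B)$ is the class of a
unitary in $B$ (Ara, Goodearl, O'Meara and Raphael
\cite[Theorem 3.1]{agor}).
\end{enumerate}

\begin{lem}\label{corner}
Let $A$ be a separative $C^*$-algebra of real rank zero.
\begin{enumerate}
\item[(i)] If $D$ is a hereditary subalgebra, the ideals $\gen d$, with $d$ a
projection in $D$, are upward directed and their union is dense in $\gen D$.
\item[(ii)] If $d$ is a projection in $A$, every element of $K_1(\gen d)$ is
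the class of a unitary in $dAd$.
\item[(iii)] A unitary in $dAd$ with trivial class in $K_1(A)$ is a norm
limit of exponentials $e^{ik}$, formed in $dAd$, with $k=k^*$ and
$\|k\|\le\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d$ and $d'$ are projections with $\|d'-dd'\|<1$, then $d'$ is equivalent
to a subprojection of $d$, so $d'\in\gen d$. As $D$ has an approximate unit
of projections, this gives (i). The inclusion of the full corner $dAd$ in
$\gen d$ induces an isomorphism on $K_1$, see e.g.\ \cite{exel}. Thus (ii)
follows from (U3), and (iii) from (\ref{inj}), (U2) and (U1).
\end{proof}

Perera showed that the index is the only obstruction to lifting units modulo
a separative exchange ideal \cite{per}. The next lemma is a variant in which
the ideal is replaced by a hereditary subalgebra.

\begin{lem}\label{extend}
Let $A$ be a separative $C^*$-algebra of real rank zero and $D$ a hereditary
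subalgebra. Suppose that $w\in 1+A\subset\widetilde A$ and that
\[
\|w^*w-ww^*\|<\eta,\qquad \dist(1-w^*w,D)<\eta
\]
for some $\eta<1/2$. Then $w$ is invertible modulo $\gen D$. If its class in
$K_1(A/\gen D)$ is zero, there are a projection $d$ in $D$ and a unitary $V$
in $(1+A)\cap U_0(\widetilde A)$ such that $\|(V-w)(1-d)\|<\eta$.
\end{lem}

\begin{proof}
All projections $d$ sufficiently far out in an approximate unit for $D$
satisfy
\begin{equation}\label{defect}
\|(1-w^*w)(1-d)\|<\eta .
\end{equation}
Modulo $\gen d$ we then have $w^*w\ge1-\eta$ and $ww^*\ge1-2\eta$, so $w$ is
invertible modulo $\gen d$, hence modulo $\gen D$. If its class in
$K_1(A/\gen D)$ is zero, then by Lemma~\ref{corner}(i) and the continuity of
$K_1$ we can choose $d$ so that (\ref{defect}) holds and the class of $w$ in
$K_1(A/\gen d)$ is zero.

Put $c=((1-d)w^*w(1-d))^{1/2}$. By (\ref{defect}) this element is invertible
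in $(1-d)\widetilde A(1-d)$, and $\|c-(1-d)\|<\eta$. So $w(1-d)=vc$ for a
partial isometry $v$ in $1+A$ with
\[
v^*v=1-d,\qquad \|v-w(1-d)\|<\eta .
\]
Let $d'=1-vv^*$. Modulo $\gen d$ the element $v$ is the unitary part of the
invertible element $w$, so $d'\in\gen d$. Modulo $\gen{d'}$ we have
\[
ww^*\ge w(1-d)w^*=vc^2v^*\ge1-\eta,
\]
and therefore also $w^*w\ge1-2\eta$. Thus both $w$ and $w(1-d)w^*$ are
invertible modulo $\gen{d'}$. Hence so is $1-d$, which means that
$d\in\gen{d'}$.

The projections $d$ and $d'$ therefore generate the same ideal $J$. The index
map $K_1(A/J)\to K_0(J)$ sends $[w]=0$ to $[d]-[d']$, so $d\sim d'$ by
separativity. Adding to $v$ a partial isometry from $d$ to $d'$ we obtain a
unitary $V_0$ in $1+A$ with $V_0(1-d)=v$. Its class vanishes in $K_1(A/J)$,
so it lies in $K_1(J)$. By Lemma~\ref{corner}(ii) it is the class of a
unitary $z$ in $dAd$. Then $V=V_0(z^*+1-d)$ has trivial class, so it belongs
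to $U_0(\widetilde A)$ by (U2), and $V(1-d)=v$.
\end{proof}

\section{$K_1$ at Infinity}

From now on $A$ is a $\sigma$-unital separative $C^*$-algebra of real rank
zero, and $(e_n)$ is an increasing approximate unit of projections. These
hypotheses pass to quotients and matrix algebras. For an ideal $I$ the
quotient map extends to a strictly continuous morphism $\M(A)\to\M(A/I)$,
which we write $x\mapsto x_I$. It is surjective by the non-commutative Tietze
theorem \cite[Theorem 10]{saw}, and so is the induced morphism
$\Q(A)\to\Q(A/I)$.

\begin{defi}
Let $T_n=\gen{(1-e_n)A(1-e_n)}$ and $\Kinf(A)=\bigcap_nK_1(T_n)$.

The image of $e_n$ is a unit for $A/T_n$. Conversely, if $A/I$ is unital then
$e_n$ maps to the unit for large $n$, so that $T_n\subset I$. By (\ref{inj}),
$\Kinf(A)$ thus consists of the classes that vanish in every unital quotient
of $A$. In particular it does not depend on $(e_n)$, and a quotient map
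carries $\Kinf(A)$ into $\Kinf(A/I)$.
\end{defi}

\begin{lem}\label{window}
If $\lambda\in\Kinf(A)\cap K_1(I)$ for an ideal $I$, then for every $n$ there
are $k>n$, a projection $f$ in $I$ with $f\le e_k-e_n$, and a unitary $u$ in
$fAf$ with $[u]=\lambda$.
\end{lem}

\begin{proof}
The algebra $I/(I\cap T_n)$ is an ideal of $A/T_n$, so its $K_1$-group embeds
in $K_1(A/T_n)$, where $\lambda$ vanishes. Hence
$\lambda\in K_1(I\cap T_n)$. The ideal $I\cap T_n$ is the closed span of
$T_nIT_n$, so it is generated by $(1-e_n)I(1-e_n)$. The latter is the closure
of the increasing union of the hereditary subalgebras
$D_k=(e_k-e_n)I(e_k-e_n)$. By continuity $\lambda\in K_1(\gen{D_k})$ for some
$k$, and parts (i) and (ii) of Lemma~\ref{corner} provide $f$ and $u$.
\end{proof}

The next argument is an Eilenberg swindle.

\begin{prop}\label{swindle}
Let $(I_m)$ be a decreasing sequence of ideals, and let
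$\lambda_m\in\Kinf(A)\cap K_1(I_m)$ for $m\ge1$. There is a unitary $U$ in
$U_0(\M(A))$ such that, for every $m$, the element $U_{I_m}$ lies in
$1+A/I_m$ and its class in $K_1(A/I_m)$ is the image of
$\lambda_1+\dots+\lambda_{m-1}$.
\end{prop}

\begin{proof}
Enumerate the pairs $(m,j)$ of positive integers and apply
Lemma~\ref{window} to each in turn. This gives projections $f_{mj}$ in $I_m$,
lying under pairwise orthogonal projections of the form $e_k-e_n$, and
unitaries $u_{mj}$ in $f_{mj}Af_{mj}$ with $[u_{mj}]=\lambda_m$. The sums
below are bounded sums over pairwise orthogonal blocks, and only finitely
many blocks are not orthogonal to a given $e_n$, so they converge strictly.
Put
\[
U=1+\sum_m(u_{m1}-f_{m1}).
\]
The terms with index at least $m$ lie in $I_m$, so $U_{I_m}$ has the stated
form and class.

Let $g_{mj}=f_{mj}+f_{m,j+1}$ and $v_{mj}=u_{mj}+u_{m,j+1}^*$. Comparing the
two sides on each $f_{mj}$ shows that $U=U'U''$, where
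\[
U'=1+\sum_m\sum_{j\text{ odd}}(v_{mj}-g_{mj}),\qquad
U''=1+\sum_m\sum_{j\text{ even}}(v_{mj}-g_{mj}).
\]
Each $v_{mj}$ is a unitary in $g_{mj}Ag_{mj}$ with trivial class in $K_1(A)$.
By Lemma~\ref{corner}(iii) it is within distance $1$ of an exponential
$e^{ik_{mj}}$ in that corner, with $\|k_{mj}\|\le\pi$. Summing the $k_{mj}$
over odd $j$, and over even $j$, we see that $U'$ and $U''$ are within
distance $1$ of unitary exponentials in $\M(A)$. So both lie in $U_0(\M(A))$.
\end{proof}

Let $\partial\colon K_0(\Q(A))\to K_1(A)$ be the exponential map, with the
sign chosen so that $\partial[p]=[e^{2\pi iy}]$ for a self-adjoint lift $y$
of the projection $p$.

\begin{corol}\label{kernel}
The group $\Kinf(A)$ is the kernel of $K_1(A)\to K_1(\M(A))$. Its elements
are precisely the classes $\partial[p]$ with $p$ a projection in a matrix
algebra over $\Q(A)$.
\end{corol}

\begin{proof}
A morphism of $A$ onto a unital algebra extends to $\M(A)$, so the kernel is
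contained in $\Kinf(A)$. Conversely, given $\lambda$ in $\Kinf(A)$, apply
Proposition~\ref{swindle} with $I_1=A$ and $\lambda_1=\lambda$, and with
$I_m=0$ and $\lambda_m=0$ for $m\ge2$. This represents $\lambda$ by a unitary
in $(1+A)\cap U_0(\M(A))$. The last assertion follows from exactness, because
every element of $K_0(\Q(A))$ has the form $[p]-r[1]$, and $\partial[1]=0$.
\end{proof}

\section{The Weyl--von Neumann Theorem}

\noindent{\bf The Index.} For a self-adjoint $x$ in $\M(A)$ and an ideal $I$,
let $\sigma_I(x)$ be the spectrum of the image of $x$ in $\Q(A/I)$. It is
empty when $A/I$ is unital.

\begin{defi}
If $0\notin\sigma_I(x)$, let $p$ be the spectral projection for $(0,\infty)$
of the image of $x$ in $\Q(A/I)$, and put
\[
\ind_I(x)=\partial[p]\in\Kinf(A/I).
\]
With the convention that the supremum of the empty set is $0$, define
\[
\alpha(x)=\sup\{\dist(0,\sigma_I(x))\mid
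0\notin\sigma_I(x)\text{ and }\ind_I(x)\ne0\}.
\]
\end{defi}

The index is additive under direct sums. If $I\subset J$, then
$\sigma_J(x)\subset\sigma_I(x)$ and $\ind_J(x)$ is the image of $\ind_I(x)$.
If $\varphi$ is a continuous real function that agrees with the sign function
on $\sigma_I(x)$, then $\frac12(1+\varphi(x_I))$ lifts $p$, so that
\begin{equation}\label{index}
\ind_I(x)=[-e^{\pi i\varphi(x_I)}].
\end{equation}

\medskip

\noindent{\bf Separating Projections.} The following lemma is the main step.
The idea of treating two almost commuting self-adjoint elements as one almost
normal element, and removing a point from its spectrum, is familiar from
Friis and R\o rdam \cite{fr}. The use of (U1) for multiplier algebras is due
to Lin \cite{lin}. For a $C^*$-algebra $E$ we write
$\Seq(E)=\ell^\infty(E)/c_0(E)$, and we identify $E$ with the constant
sequences.

\begin{lem}\label{cut}
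Let $x$ be self-adjoint in $\M(A)$, let $\eps>\alpha(x)$, and put
$a=(x-\eps)_+$ and $b=(-x-\eps)_+$. For every projection $e$ in $A$ there is
a sequence of projections $q_k$ in $A$ such that
\[
\|e-q_ke\|\to0\quad\text{and}\quad\|aq_kb\|\to0 .
\]
\end{lem}

\begin{proof}
If $A$ is unital take $q_k=1$. Otherwise regard $\widetilde A$ as a
subalgebra of $\M(A)$. Choose $\eps_0$ with $\alpha(x)<\eps_0<\eps$. Let
$\varphi(t)=\max\{-1,\min\{1,t/\eps_0\}\}$, and let
$g\colon\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[-\eps_0,\eps_0]$
and to $0$ outside $(-\eps,\eps)$. With $X=\varphi(x)$ and $G=g(x)$ we have
\[
Xa=a,\qquad Xb=-b,\qquad Ga=Gb=0,\qquad G(1-X^2)=1-X^2 .
\]

Put $c_k=G(1-e_k)G$ and $y_k=(2c_k-1)_+$. Let $D_k$ be the closure of
$y_kAy_k$, a hereditary subalgebra of $A$. Every projection $d$ in $D_k$
satisfies $d=d\,\theta(c_k)c_k$, where $\theta(t)=1/\max\{t,\frac12\}$. Hence
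\begin{equation}\label{small}
da=db=0,\qquad \|de\|\le2\|(1-e_k)Ge\|,
\end{equation}
and the last bound tends to $0$ as $k\to\infty$, because $Ge\in A$.

By \cite[Theorem 3.12.14]{ped} there is an approximate unit $(h_j)$ of
positive contractions in $A$ with $\|h_jx-xh_j\|\to0$. Define
\[
w_j=\cos(\pi h_j)+iX\sin(\pi h_j)\in1+A .
\]
We fix $k$ and show that Lemma~\ref{extend} applies to $w_j$ and $D_k$ for
large $j$.

Both $1-w_j^*w_j$ and $1-w_jw_j^*$ differ by null sequences from
$r_j=(1-X^2)\sin^2(\pi h_j)$, and $r_j^*-r_j\to0$. Since
$z\sin(\pi h_j)\to0$ for every $z$ in $A$, we have
\[
(1-c_k)r_j=Ge_k(1-X^2)\sin^2(\pi h_j)\to0 .
\]
As $0\le1-y_k\le2(1-c_k)$ and these elements commute, it follows that
$y_kr_jy_k-r_j\to0$. Thus, as $j\to\infty$,
\begin{equation}\label{almost}
\|w_j^*w_j-w_jw_j^*\|\to0,\qquad\dist(1-w_j^*w_j,D_k)\to0 .
\end{equation}

Next let $J=\gen{D_k}$. Then $y_kA\subset J$, so $\|(c_k)_J\|\le\frac12$. In
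$\Q(A/J)$ the elements $c_k$ and $G^2$ have the same image, so $\sigma_J(x)$
does not meet $[-\eps_0,\eps_0]$. Consequently $1-X_J^2\in A/J$, and
$\ind_J(x)=0$ because $\eps_0>\alpha(x)$. In $\Seq(\M(A/J))$ the images of
$X$ and $h=(h_j)$ commute and satisfy $(1-X^2)(1-h)=0$. Therefore
\[
\big(\cos(\pi h)+iX\sin(\pi h)\big)\big(-e^{\pi iX}\big)=e^{\pi iXh}
\]
in that algebra, as one checks at the points of the joint spectrum, where
either $X=\pm1$ or $h=1$. So for large $j$ the image of $w_j(-e^{\pi iX})$,
which lies in $1+A/J$, is close to the image of
$\exp(\pi i\,h_j^{1/2}Xh_j^{1/2})$. The latter has trivial class in
$K_1(A/J)$. By (\ref{index}),
\begin{equation}\label{class}
[w_j]=-\ind_J(x)=0\quad\text{in }K_1(A/J)\text{ for all large }j.
\end{equation}

Now let $k\ge3$ vary. By (\ref{almost}), (\ref{class}) and
Lemma~\ref{extend} there are $j(k)\ge k$, a projection $d_k$ in $D_k$ and a
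unitary $V_k$ in $(1+A)\cap U_0(\widetilde A)$ with
$\|(V_k-w_{j(k)})(1-d_k)\|<1/k$. By (U1) there is a unitary $W_k$ in
$\widetilde A$ with finite spectrum and $\|W_k-V_k\|<1/k$. Let $q_k$ be its
spectral projection for the set $\{z\mid\operatorname{Re}z<0\}$. The scalar
part of $W_k$ is within $1/k$ of $1$, so $q_k\in A$.

In $\Seq(\M(A))$ put $W=(W_k)$, $q=(q_k)$ and $u=(e^{\pi ih_{j(k)}})$. The
unitary $u$ commutes with $a$ and $b$, and its spectrum lies in the closed
upper half of the circle. From (\ref{small}) and the definition of $w_j$ we
get
\[
Wa=au,\qquad Wb=bu^*,\qquad We=-e .
\]
It follows, first for Laurent polynomials and then for all continuous
functions $f$ on the circle, that
\[
f(W)a=af(u),\qquad f(W)b=bf(u^*),\qquad f(W)e=f(-1)e .
\]
Consider the partition of unity on the circle given by
\[
f_1=(\operatorname{Re}z)_+^2,\quad f_2=(\operatorname{Re}z)_-^2,\quad
f_3=(\operatorname{Im}z)_+^2,\quad f_4=(\operatorname{Im}z)_-^2 .
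\]
The projection $q$ commutes with $W$, and $qf_1(W)=0$ while $qf_2(W)=f_2(W)$.
Since $f_2(W)e=e$, we get $qe=e$. Moreover,
\[
aqb=af_2(W)b+aqf_3(W)b+af_4(W)qb .
\]
The first term equals $abf_2(u^*)=0$. The second vanishes because
$f_3(W)b=bf_3(u^*)=0$, and the third because $f_4(W)a=af_4(u)=0$. So $aqb=0$,
and the lemma follows.
\end{proof}

\begin{lem}\label{nest}
Let $\Phi\colon A\to A$ be a bounded linear map. Suppose that for every $n$
and every $\eta>0$ there is a projection $q$ in $A$ with $\|e_n-qe_n\|<\eta$
and $\|\Phi(q)\|<\eta$. Then, given positive numbers $\eta_n$, there is an
increasing approximate unit $(q_n)$ of projections for $A$ with
$\|\Phi(q_n)\|<\eta_n$ for all $n$.
\end{lem}

\begin{proof}
If $\eta$ is small and $m$ is large, then $q$ is close to
$e_n+(e_m-e_n)q(e_m-e_n)$. By functional calculus the second summand is close
to a projection under $e_m-e_n$. In the hypothesis we may therefore require
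that $e_n\le q\le e_m$ for some $m>n$. The projections $q_n$ can now be
chosen recursively, alternating with a subsequence of $(e_n)$.
\end{proof}

\begin{theor}\label{distance}
Let $A$ be a $\sigma$-unital separative $C^*$-algebra of real rank zero. The
distance from a self-adjoint element $x$ of $\M(A)$ to the set of invertible
self-adjoint elements of $\M(A)$ equals $\alpha(x)$.
\end{theor}

\begin{proof}
Suppose that $y$ is invertible and self-adjoint, with
$\|x-y\|<\dist(0,\sigma_I(x))$. The segment from $x$ to $y$ is then
invertible in $\Q(A/I)$, so $\ind_I(x)=\ind_I(y)$. This is zero, since the
positive spectral projection of $y$ belongs to $\M(A)$. Hence the distance is
at least $\alpha(x)$.

For the converse we first make an observation. Let $s$ and $t$ be positive
elements with $\|st\|<\delta$ in a unital algebra of real rank zero. Then
there is a projection $p$ with
\begin{equation}\label{interp}
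\|(1-p)s\|<2\sqrt\delta,\qquad\|pt\|<2\sqrt\delta .
\end{equation}
Indeed, if $z=s-t$ then $\|z^2-(s+t)^2\|<4\delta$, so
$\|\,|z|-(s+t)\|<2\sqrt\delta$. Thus $z_+$ and $z_-$ are within less than
$\sqrt\delta$ of $s$ and $t$, respectively. Take for $p$ the positive
spectral projection of an invertible self-adjoint element sufficiently close
to $z$.

Now let $\eps>\alpha(x)$ and $\eta>0$, and define $a$ and $b$ as in
Lemma~\ref{cut}. Choose $\delta_n>0$ with $2\sqrt{\delta_n}\le4^{-n}\eta^2$.
By Lemmas~\ref{cut} and~\ref{nest} there is an increasing approximate unit
$(q_n)$ of projections such that, with $q_0=0$ and $f_n=q_n-q_{n-1}$,
\[
\|(f_na^2f_n)(f_nb^2f_n)\|\le\|a\|\,\|b\|\,\|af_nb\|<\delta_n .
\]
Apply (\ref{interp}) in $f_nAf_n$ to $s=f_na^2f_n$ and $t=f_nb^2f_n$. This
gives projections $p_n\le f_n$ with $\|(f_n-p_n)a\|\le2^{-n}\eta$ and
$\|p_nb\|\le2^{-n}\eta$. The strict sum $p=\sum p_n$ is a projection in
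$\M(A)$ with $\|(1-p)a\|\le\eta$ and $\|pb\|\le\eta$. The self-adjoint
element
\[
y=p(a+\eta)p-(1-p)(b+\eta)(1-p)
\]
is invertible, and $\|y-(a-b)\|\le5\eta$. As $\|x-(a-b)\|\le\eps$, we get
$\|x-y\|\le\eps+5\eta$.
\end{proof}

Call a self-adjoint multiplier {\em diagonal} if it has the form
$\sum t_np_n$, where $(t_n)$ is a bounded real sequence and the $p_n$ are
pairwise orthogonal projections in $A$ with strict sum $1$. The relation
between (i) and (ii) below is well known, cf.\ \cite{bp}, \cite{hr} and
\cite{zhang2}. What is new is that (iii) suffices.

\begin{theor}\label{wvn}
Let $A$ be a $\sigma$-unital separative $C^*$-algebra of real rank zero. For
a self-adjoint $x$ in $\M(A)$ the following are equivalent:
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is a diagonal multiplier $y$ with
$x-y\in A$ and $\|x-y\|<\eps$.
\item[(ii)] $x$ is a norm limit of self-adjoint multipliers with finite
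spectrum.
\item[(iii)] $\ind_I(x-t)=0$ for every ideal $I$ and every real
$t\notin\sigma_I(x)$.
\end{enumerate}
\end{theor}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds then each $x-t$ is a limit of
invertible self-adjoint elements, so $\alpha(x-t)=0$ by
Theorem~\ref{distance}. This is (iii).

Assume (iii). Let $\eta>0$, and choose $t_0<\dots<t_r$ with
$t_l-t_{l-1}\le\eta$ and with the spectrum of $x$ inside $(t_0,t_r)$. By
Theorem~\ref{distance} each $x-t_l$ is the limit of a sequence of invertible
self-adjoint elements. Their positive spectral projections define a
projection $P_l$ in $\Seq(\M(A))$, which commutes with $x$ and satisfies
\[
P_l(x-t_l)\ge0\ge(1-P_l)(x-t_l).
\]
Thus $P_0=1$ and $P_r=0$. If $f$ is continuous, equal to $0$ up to $t_{l-1}$
and to $1$ from $t_l$ on, then $f(x)P_l=P_l$ and $(1-P_{l-1})f(x)=0$. So
$P_l\le P_{l-1}$. The projections $P_{l-1}-P_l$ form a partition of unity,
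and $\|x-\sum t_l(P_{l-1}-P_l)\|\le\eta$. Such a partition lifts to a
sequence of partitions of unity by projections in $\M(A)$, and (ii) follows.

Finally assume (ii), and let $\|x-\sum t_lR_l\|<\eta$ for a finite partition
of unity by projections $R_l$ in $\M(A)$. Each hereditary subalgebra
$R_lAR_l$ has an approximate unit of projections. Adding one projection from
each, we obtain for any given $n$ a projection $q$ in $A$ with
$\|e_n-qe_n\|<\eta$ and $\|qx-xq\|<2\eta$. By Lemma~\ref{nest} there is an
increasing approximate unit $(q_n)$ of projections with
$\sum\|q_nx-xq_n\|<\eps/4$. With $q_0=0$ and $f_n=q_n-q_{n-1}$ we have
\[
x-\sum f_nxf_n=\sum\big(f_nx(1-q_n)+(1-q_n)xf_n\big).
\]
The right-hand side converges in norm to an element of $A$ of norm less than
$\eps/2$. To obtain $y$, replace each $f_nxf_n$ by a self-adjoint element of
$f_nAf_n$ with finite spectrum, at distance less than $2^{-n-1}\eps$.
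\end{proof}

\section{Multiplier Algebras}

Real rank zero passes to ideals, so our assumption that $A$ has real rank
zero is necessary for $\M(A)$ to have it.

\begin{theor}\label{mult}
Let $A$ be a $\sigma$-unital separative $C^*$-algebra of real rank zero. The
following are equivalent:
\begin{enumerate}
\item[(i)] $\M(A)$ has real rank zero, i.e.\ it is an exchange ring.
\item[(ii)] For every ideal $I$, projections lift from $\Q(A/I)$ to
$\M(A/I)$.
\item[(iii)] For every ideal $I$, the map $K_1(A/I)\to K_1(\M(A/I))$ is
injective.
\item[(iv)] For every ideal $I$ we have $\Kinf(A/I)=0$, i.e.\ the map
\[
K_1(A/I)\longrightarrow\ilim K_1(A/(I+T_n))
\]
is injective.
\end{enumerate}
\end{theor}

\begin{proof}
If (i) holds, then each $\M(A/I)$ has real rank zero, being a quotient of
$\M(A)$. This gives (ii), and also (iii) by (\ref{inj}). Conditions (iii) and
(iv) are equivalent by Corollary~\ref{kernel}. Each of (ii) and (iv) forces
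all the indices $\ind_I(x)$ to vanish. Then $\alpha(x)=0$ for every
self-adjoint $x$ in $\M(A)$, and (i) follows from Theorem~\ref{distance}.
\end{proof}

\begin{corol}\label{stablemult}
If $K_1(A/I)=0$ for every ideal $I$, then $\M(A)$ has real rank zero. The
converse holds if $A$ has no non-zero unital quotient, in particular if $A$
is stable.
\end{corol}

By the six-term exact sequence, the condition in Corollary~\ref{stablemult}
says that $K_1(A)=0$ and that $K_0(I)\to K_0(A)$ is injective for every ideal
$I$. The latter requirement is the one missing from the second
Brown--Pedersen conjecture. It is automatic in stable rank one, which
recovers \cite[Theorem 10]{lin}. In that case Theorem~\ref{mult} also covers
algebras with $K_1(A)\ne0$, as follows.

\begin{corol}
Suppose that $A$ has stable rank one, and give $K_1(A)$ the topology in which
the subgroups $K_1(T_n)$ form a neighbourhood base at $0$. Then $\M(A)$ has
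real rank zero if and only if $K_1(I)$ is closed in $K_1(A)$ for every ideal
$I$.
\end{corol}

\begin{proof}
Invertible elements lift from quotients of algebras of stable rank one. So
$K_1(A/I)=K_1(A)/K_1(I)$, and $K_1((I+T_n)/I)$ is the image of $K_1(T_n)$.
Hence $\Kinf(A/I)$ is the quotient of $\bigcap_n(K_1(I)+K_1(T_n))$ by
$K_1(I)$, and this intersection is the closure of $K_1(I)$.
\end{proof}

\section{Corona Algebras}

For the corona algebra the indices need not vanish. What matters is whether
they all come from a single class in $\Kinf(A)$.

\begin{theor}\label{corona}
Let $A$ be a $\sigma$-unital separative $C^*$-algebra of real rank zero. Then
$\Q(A)$ has real rank zero if and only if the natural map
\[
\Kinf(A)\longrightarrow\ilim\Kinf(A/I_m)
\]
is surjective for every decreasing sequence $(I_m)$ of ideals of $A$,
constant sequences included.
\end{theor}

\begin{proof}
There is nothing to prove if $A$ is unital, so assume that it is not.

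Suppose first that the maps are surjective. Let $x$ be self-adjoint in
$\M(A)$ and let $0<\eps<1/4$. Choose a continuous
$g\colon\mathbb R\to[0,1]$ with $g(0)=1$ that vanishes outside
$[-\eps,\eps]$. Put $c_m=(1-e_m)g(x)(1-e_m)$ and
$I_m=\gen{(c_m-\frac12)_+A}$. For any ideal $J$,
\begin{equation}\label{smallest}
I_m\subset J\quad\Longleftrightarrow\quad\|(c_m)_J\|\le\tfrac12 .
\end{equation}
Since $c_{m+1}$ is a compression of $c_m$, the sequence $(I_m)$ decreases.
The image of $g(x)$ in $\Q(A/I_m)$ has norm at most $\frac12$, so
$0\notin\sigma_{I_m}(x)$. The indices $\ind_{I_m}(x)$ thus define an element
of the inverse limit, and by assumption it comes from some $\kappa$ in
$\Kinf(A)$. By Corollary~\ref{kernel} there is a projection $p$ in some
$\mathbb M_r(\Q(A))$ with $\partial[p]=-\kappa$. Let $y$ be a self-adjoint
lift of $2p-1$ to $\mathbb M_r(\M(A))$, and consider the multiplier
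$z=x\oplus y$ of $\mathbb M_{r+1}(A)$. We identify the ideals of this algebra
with those of $A$.

We claim that $\alpha(z)\le\eps$. Suppose that $\sigma_J(z)$ does not meet
$[-\eps,\eps]$. Then $g(x)_J\in A/J$, so $\|(c_m)_J\|\to0$, and by
(\ref{smallest}) we have $I_m\subset J$ for some $m$. Therefore $\ind_J(x)$
is the image of $\kappa$, while $\ind_J(y)$ is the image of $-\kappa$. So
$\ind_J(z)=0$, which proves the claim.

By Theorem~\ref{distance} there is an invertible self-adjoint element within
$2\eps$ of $z$. Write its image in $\mathbb M_{r+1}(\Q(A))$ in block form as
$\left(\begin{smallmatrix}s&v\\ v^*&t\end{smallmatrix}\right)$, with $s$ in
$\Q(A)$. Then $\|v\|\le2\eps$ and $\|t-(2p-1)\|\le\frac12$, so $t$ is
invertible with $\|t^{-1}\|\le2$. As in \cite{bp} we pass to the Schur
complement $s-vt^{-1}v^*$. It is invertible and self-adjoint in $\Q(A)$, and
it lies within $2\eps+8\eps^2$ of the image of $x$. Hence $\Q(A)$ has real
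rank zero.

Conversely, suppose that $\Q(A)$ has real rank zero. By
Corollary~\ref{kernel} an element of $\Kinf(A/I)$ has the form $\partial[p]$
for a projection $p$ over $\Q(A/I)$. This projection lifts to one over
$\Q(A)$, so $\Kinf(A)\to\Kinf(A/I)$ is surjective for every ideal $I$.

Now let $(\kappa_m)$ belong to $\ilim\Kinf(A/I_m)$, and lift each $\kappa_m$
to an element $\mu_m$ of $\Kinf(A)$. Then $\lambda_m=\mu_{m+1}-\mu_m$ lies in
$\Kinf(A)\cap K_1(I_m)$. Let $U$ be the unitary given by
Proposition~\ref{swindle}. It belongs to $1+E$, where
\[
E=\{z\in\M(A)\mid z_{I_m}\in A/I_m\text{ for all }m\}
\]
is an ideal of $\M(A)$ containing $A$. So $U$ has a class $[U]$ in $K_1(E)$,
and this class vanishes in $K_1(\M(A))$, hence in $K_1(\Q(A))$. By
(\ref{inj}), applied to the ideal $E/A$ of $\Q(A)$, it vanishes already in
$K_1(E/A)$. Thus $[U]$ is the image of some $\lambda$ in $K_1(A)$, and
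$\lambda\in\Kinf(A)$ by Corollary~\ref{kernel}.

For each $m$ the morphism $z\mapsto z_{I_m}$ from $E$ to $A/I_m$ extends the
quotient map of $A$. So the image of $\lambda$ in $K_1(A/I_m)$ is the class
of $U_{I_m}$, which is the image of $\mu_m-\mu_1$. Consequently
$\lambda+\mu_1$ maps to $\kappa_m$ for every $m$.
\end{proof}

The condition holds trivially when $A$ is simple, which gives back the corona
theorems of Lin and Zhang quoted in the introduction. For separable algebras
it becomes a chain condition.

\begin{corol}\label{chain}
Suppose that $K_1(A)$ is countable. Then $\Q(A)$ has real rank zero if and
only if both of the following hold:
\begin{enumerate}
\item[(a)] $\Kinf(A)\to\Kinf(A/I)$ is surjective for every ideal $I$.
\item[(b)] For every decreasing sequence $(I_m)$ of ideals, the groups
$\Kinf(A)\cap K_1(I_m)$ are eventually equal.
\end{enumerate}
If $A$ has no non-zero unital quotient, then {\rm(a)} says that
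$K_0(I)\to K_0(A)$ is injective for every $I$, and {\rm(b)} says that the
groups $K_1(I_m)$ are eventually equal.
\end{corol}

\begin{proof}
Condition (a) is the case of constant sequences in Theorem~\ref{corona}.
Assuming it, we have $\Kinf(A/I_m)=\Kinf(A)/N_m$, where
$N_m=\Kinf(A)\cap K_1(I_m)$. If the $N_m$ are eventually equal, the map to
the inverse limit is onto. If they are not, the inverse limit is uncountable,
so the map is not onto. The last sentence follows from the six-term exact
sequence.
\end{proof}

\begin{exem}
(i) If $A$ is $\sigma$-unital of real rank zero and
$A\cong A\otimes\mathcal O_2$, then all non-zero projections over $A$ are
properly infinite and all quotients of $A$ have trivial $K$-theory. So
$\M(A)$ has real rank zero, whatever the ideal lattice of $A$ may be.

(ii) Let $\K$ denote the compact operators, and let $B$ be an irrational
rotation algebra. It is simple and unital, with real rank zero, stable rank
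one and $K_1(B)=\mathbb Z^2$. The direct sum of countably many copies of
$B\otimes\K$ satisfies (a) but not (b) in Corollary~\ref{chain}. Thiel's
algebra in \cite{thiel} has $K_1(A)=0$ and a stable quotient with $K_1$-group
$\mathbb Z$, so it satisfies (b) but not (a). Neither condition can therefore
be omitted.

(iii) With $B$ as in (ii), let $A$ consist of the sequences $(a_n)$, with
$a_n$ in $\mathbb M_n(B)\subset B\otimes\K$, that converge in $B\otimes\K$.
This is an inductive limit of the algebras
$\bigoplus_{k\le n}\mathbb M_k(B)$, so it has real rank zero and stable rank
one. Its $K_1$-group consists of the eventually constant sequences in
$\mathbb Z^2$, and these are separated by the unital quotients
$\mathbb M_n(B)$. Thus $\Kinf(A)=0$, whereas the quotient $B\otimes\K$ has
$\Kinf(B\otimes\K)=\mathbb Z^2$. Neither $\M(A)$ nor $\Q(A)$ has real rank
zero. So the quotients in Theorem~\ref{mult} are needed even in stable rank
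one.
\end{exem}

\medskip

\noindent{\bf Von Neumann Algebras.} The real rank of $\M(N\otimes\K)$ and of
$\Q(N\otimes\K)$ was computed for countably decomposable factors $N$ by Zhang
\cite{zhang} and Thiel \cite{thiel}. The latter paper raises the problem for
general von Neumann algebras, and leaves open whether the real rank is zero
for all factors of type III. The next result shows that it is.

\begin{corol}
For a von Neumann algebra $N$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\M(N\otimes\K)$ has real rank zero.
\item[(ii)] $\Q(N\otimes\K)$ has real rank zero.
\item[(iii)] $N$ is the direct sum of a finite algebra and an algebra of type
{\rm III}, either of which may be zero.
\end{enumerate}
\end{corol}

\begin{proof}
The algebra $N\otimes\K$ is $\sigma$-unital, stable, separative and of real
rank zero, and $K_1(N)=0$. By Corollaries~\ref{stablemult} and~\ref{chain},
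each of (i) and (ii) holds if and only if $K_0(I)\to K_0(N)$ is injective for
every norm closed ideal $I$ of $N$. This can be tested separately on the
finite part, the properly infinite semifinite part and the type III part of
$N$.

If $N$ is finite, projections over $N$ satisfy cancellation, so the maps are
injective. If $N$ is of type III, then $p\oplus p\sim p$ for every projection
$p$ over $N$, so $K_0(I)=0$ for all $I$. If $N$ is non-zero, properly
infinite and semifinite, take a non-zero finite projection $p$ and put
$I=\gen p$. Then $K_0(I)\cong K_0(pNp)\ne0$, whereas $K_0(N)=0$.
\end{proof}

\end{document}
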